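\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\gR}{g_{\mathrm R}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Mt}{\widetilde M}

\theoremstyle{plain}
\newtheorem*{teon}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Multiplicity of periodic geodesics]{Multiplicity of periodic geodesics in compact Lorentzian manifolds with a Killing vector field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flores, Javaloyes and Piccione proved that a compact stationary Lorentzian manifold has two periodic geodesics. We show that it has infinitely many, even modulo the Killing flow, except possibly when its universal covering is contractible, strongly causal and not globally hyperbolic. This covers every stationary metric on a non aspherical manifold, every static metric, and an open dense set of stationary metrics on any manifold. In the non aspherical case the number of periodic spacelike geodesics grows at least quadratically with the length. The main tool is a minimax principle that gives critical points for a whole interval of parameters. We also exhibit a compact Lorentzian manifold whose periodic geodesics are all timelike.
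\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Lyusternik and Fet, compactness forces a Riemannian manifold to have a periodic geodesic. In Lorentzian signature it does not, as Allout, Belkacem and Zeghib have shown \cite{ABZ}, and existence results require further hypotheses. Galloway \cite{Gal} and Suhr \cite{Suh} treated surfaces. Periodic timelike geodesics have been obtained from conditions on timelike homotopy classes (see \cite{CFH} and its references). Homogeneous and locally symmetric spaces and quotients of Lie groups are studied in \cite{ABZ,All,AC}.

A natural hypothesis is the presence of a Killing vector field. Compact static spacetimes were considered in \cite{CMP} and by S\'anchez \cite{San}, who found a periodic timelike geodesic in each free homotopy class containing a closed timelike curve. For stationary spacetimes with a compact Cauchy surface, which are never compact, there are an existence theorem \cite{Mas} and a theorem of Gromoll--Meyer type \cite{BMP}. The general result in the compact case is due to Flores, Javaloyes and Piccione \cite{FJP}. A Killing field $K$ that is timelike somewhere gives one periodic timelike geodesic. It gives two periodic geodesics if $K$ has no zeros or $\max g(K,K)\neq0$, and infinitely many if, in addition, at most one of its orbits is periodic. These geodesics are orbits of Killing fields. When the isometry group is a circle there may be only finitely many geodesic orbits, and the lower bound of \cite{FJP} is the equivariant Ljusternik--Schnirelman category. We know of no later improvement of this bound for general compact stationary manifolds.

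Here we look for periodic geodesics that are not orbits, and we prove the following.

\begin{teon}
Let $(M,g)$ be a compact connected Lorentzian manifold, $\dim M\geq2$, with a Killing vector field $K$ that is timelike somewhere. Then $(M,g)$ has at least two non self-intersecting periodic geodesics, one of which is timelike. Suppose that $K$ is timelike everywhere, and let $\Mt$ be the universal covering of $(M,g)$.
\begin{itemize}
\item[(a)] If $\Mt$ is not contractible, or is not strongly causal, there are infinitely many inequivalent periodic spacelike geodesics. For some $\kappa>0$ and all large $L$, at least $\kappa L^2$ of them have length at most $L$.
\item[(b)] If $\Mt$ is globally hyperbolic, there are infinitely many inequivalent periodic timelike geodesics.
\item[(c)] If $\dim\mathrm{Iso}(M,g)\geq2$, there are infinitely many geometrically distinct non self-intersecting periodic timelike geodesics.
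\end{itemize}
\end{teon}

Periodic geodesics are non constant, and they are \emph{geometrically distinct} if their images differ. In (a) and (b) we count more strictly, because the flow turns a single periodic geodesic that is not an orbit into a continuum of them. We fix a timelike Killing field with periodic flow, which exists by \cite{FJP}. Two periodic geodesics are \emph{equivalent} if this flow carries the image of one onto the image of the other.

Parts (a) and (b) are the main results; the other two statements are short complements to \cite{FJP}. No nondegeneracy is assumed. Part (a) applies to every stationary metric on a compact simply connected manifold, for instance on $\mathbb S^3$. Part (b) applies to every compact static spacetime. Together they cover an open dense set of stationary metrics on any compact manifold (Corollary~\ref{cor:generic}). They leave out the metrics for which $\Mt$ is contractible, strongly causal and not globally hyperbolic, as happens in anti-de Sitter geometry. In that case we do not decide whether there are always infinitely many periodic geodesics, but we show that there may be no spacelike one (Example~\ref{ex:ads}).

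For the proof, let $\varphi$ be the Killing flow, of period $1$. We seek geodesics with $\gamma(t+1)=\varphi_\theta(\gamma(t))$; they are periodic when $\theta$ is rational. They arise from a functional $J_\theta$, a variant of the one of Giannoni and Piccione \cite{GP}, for which the Palais--Smale condition is not available. The same difficulty occurs for magnetic flows, where Struwe's monotonicity argument \cite{Str} gives solutions for almost every value of the parameter \cite{Con,AsS}. A set of full measure may miss all the rationals, so this is not enough here. Proposition~\ref{prop:minimax} provides a whole \emph{interval} of parameters, and (a) follows. Part (b) adapts the idea of Bangert, Klingenberg and Hingston \cite{BK,BH} of using loops that spend most of their time on a highly iterated minimizer.

The Theorem is proved in Section~\ref{sec:proof}. Section~\ref{sec:scope} discusses its hypotheses and gives two examples, and Section~\ref{sec:final} contains some final remarks.

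\section{Proof of the Theorem}\label{sec:proof}

\subsection{Preliminaries on Killing vector fields}

All data are smooth, and $M$ is compact and connected, of dimension $n\geq2$. For causality theory we refer to \cite{BEE}. We use two facts from \cite[Section 2]{FJP}; their proofs do not involve the time-orientability assumed there.
\begin{itemize}
\item[(F1)] A Killing field that is timelike somewhere is a uniform limit of Killing fields with periodic flow.
\item[(F2)] The orbit of a Killing field $X$ through a critical point of $g(X,X)$ is a geodesic.
\end{itemize}
The next observation is well known.

\begin{lem}\label{lem:zero}
A non trivial Killing field $X$ with $g(X,X)\leq0$ everywhere has no zeros.
\end{lem}
\begin{proof}
Suppose $X_p=0$, and let $A=(\nabla X)_p$, which is skew-symmetric. At $\exp_p(tv)$ we have $g(X,X)=t^2g(Av,Av)+o(t^2)$, so $g(Av,Av)\leq0$. If $v$ is timelike, $Av$ lies in the positive definite space $v^\perp$, and hence $Av=0$. Timelike vectors span $T_pM$, so $A=0$ and $X\equiv0$.
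\end{proof}

Except in the proofs of the first assertion and of (c), we assume from now on that $K$ is timelike and that its flow satisfies $\varphi_1=\mathrm{id}$. This is possible by (F1). Define the $\varphi$-invariant objects
\[
\beta=-g(K,K),\qquad \omega=-\beta^{-1}g(K,\cdot),\qquad h=g+\beta\,\omega\otimes\omega,\qquad \gR=h+\omega\otimes\omega .
\]
Then $\omega(K)=1$, the form $h$ is positive semidefinite with kernel $\R K$, and $\gR$ is Riemannian. A causal vector $v$ is future directed when $\omega(v)>0$. Every causal vector satisfies $h(v,v)\leq\beta\,\omega(v)^2$, and therefore
\begin{equation}\label{eq:causal}
|\omega(v)|\leq\gR(v,v)^{1/2}\leq C_0|\omega(v)|,\qquad C_0=(1+\max\beta)^{1/2}.
\end{equation}
We use the same symbols for the lifts to $\Mt$, where $\varphi$ is an action of $\R$ commuting with the deck transformations. Since $\gR$ is complete, Leray's characterization takes the following form: $\Mt$ is globally hyperbolic if and only if, for each compact set, the causal curves with both endpoints in it have bounded $\gR$-length.

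\subsection{Geodesics that close up to the flow}

Let $\Sone=\R/\Z$ and let $\Lambda=H^1(\Sone,M)$, with the complete Riemannian metric induced by $\gR$. Consider the smooth functionals
\[
E(z)=\int_0^1\gR(\dot z,\dot z)\,\dd t,\qquad a(z)=\int_0^1\omega(\dot z)\,\dd t,\qquad w(z)=\int_0^1\frac{\dd t}{\beta(z)} .
\]
Note that $w$ lies between two positive constants, and that
\begin{equation}\label{eq:Q}
E-a^2=\int_0^1h(\dot z,\dot z)\,\dd t+\int_0^1\big(\omega(\dot z)-a\big)^2\dd t\geq0 .
\end{equation}
For $\theta\in\R$ set
\[
J_\theta=E-a^2-\frac{(a+\theta)^2}{w},\qquad \mu=\frac{a+\theta}{w}=-\frac12\,\partial_\theta J_\theta .
\]

A \emph{$\theta$-curve} is a curve $\gamma:\R\to M$, locally of class $H^1$, with $\gamma(t+1)=\varphi_\theta(\gamma(t))$. Fix $u\in H^1_{\mathrm{loc}}(\R)$ with $u(t+1)=u(t)+\theta$. The formula $\gamma(t)=\varphi_{u(t)}(z(t))$, abbreviated $\gamma=\varphi_uz$, gives a bijection between loops $z\in\Lambda$ and $\theta$-curves. We have $h(\dot\gamma,\dot\gamma)=h(\dot z,\dot z)$, $\beta(\gamma)=\beta(z)$ and $\omega(\dot\gamma)=\omega(\dot z)+\dot u$, so $\int_0^1\omega(\dot\gamma)\,\dd t=a+\theta=\mu w$. Expanding the last square below and using \eqref{eq:Q}, we get
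\begin{equation}\label{eq:id}
\int_0^1g(\dot\gamma,\dot\gamma)\,\dd t=J_\theta(z)-\int_0^1\big(\omega(\dot z)-a\big)^2\dd t-\int_0^1\beta\Big(\omega(\dot\gamma)-\frac\mu\beta\Big)^2\dd t .
\end{equation}
Finally, for any curve $z$ let $\mathcal L(z)=\int\big(h(\dot z,\dot z)/\beta\big)^{1/2}\dd t$.

\begin{lem}\label{lem:principle}
\begin{itemize}
\item[(i)] A critical point $z$ of $J_\theta$ is smooth, and there is a $\theta$-curve $\gamma=\varphi_uz$, with $u(0)=0$, that is a geodesic and satisfies $g(\dot\gamma,\dot\gamma)=J_\theta(z)$ and $g(\dot\gamma,K)=-\mu$.
\item[(ii)] A $\theta$-curve $\gamma$ with $g(\dot\gamma,K)$ constant can be written as $\varphi_uz$ with $J_\theta(z)=\int_0^1g(\dot\gamma,\dot\gamma)\,\dd t$.
\item[(iii)] A piecewise smooth loop $z$ with $|a(z)|>\mathcal L(z)$ is freely homotopic to a closed timelike curve $\gamma$ with $a(\gamma)=a(z)$.
\end{itemize}
\end{lem}
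\begin{proof}
(i) For $v\in H^1(\Sone,\R)$, the variation $\varphi_{sv}z$ preserves $a$ and $w$, and the derivative of $E$ at $s=0$ is $2\int\omega(\dot z)\dot v\,\dd t$. Hence $\omega(\dot z)\equiv a$. Define $u$ by $u(0)=0$ and $\dot u=\mu/\beta(z)-a$. Then $u(t+1)=u(t)+\theta$, and $\gamma=\varphi_uz$ has $\omega(\dot\gamma)=\mu/\beta$. With $u$ fixed, the last two integrals in \eqref{eq:id} are non negative functions on $\Lambda$ that vanish at $z$, so their differentials vanish there. Thus $\gamma$ is a critical point of $\int_0^1g(\dot\gamma,\dot\gamma)\,\dd t$ among $\theta$-curves, and so it is a smooth geodesic. It follows that $u$ and $z$ are smooth, and \eqref{eq:id} gives the value of $g(\dot\gamma,\dot\gamma)$.

(ii) Choose $u$ so that $\omega(\dot z)$ is constant. The constant $\beta\,\omega(\dot\gamma)$ must equal $\mu$, and \eqref{eq:id} applies.

(iii) Let $f=\mathrm{sign}(a)\big[(h(\dot z,\dot z)/\beta)^{1/2}+|a|-\mathcal L(z)\big]$, whose integral is $a$. A primitive $u$ of $f-\omega(\dot z)$ is periodic, and $\gamma=\varphi_uz$ satisfies $\omega(\dot\gamma)=f$ and $h(\dot\gamma,\dot\gamma)<\beta f^2$.
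\end{proof}

\begin{lem}\label{lem:PS}
The family $J$ has the following properties.
\begin{itemize}
\item[(H1)] If $\theta_j$, $J_{\theta_j}(z_j)$ and $\partial_\theta J_{\theta_j}(z_j)$ are bounded and $\|\dd J_{\theta_j}(z_j)\|\to0$, then $(z_j,\theta_j)$ has a convergent subsequence.
\item[(H2)] The Hessian of $J_\theta$ at every critical point is a Fredholm operator.
\end{itemize}
\end{lem}
\begin{proof}
For real constants $c_1,c_2$, the functional $E+c_1a+c_2w$ is the action of the Lagrangian $\gR(v,v)+c_1\omega(v)+c_2/\beta$. Such an action satisfies the Palais--Smale condition on $\Lambda$ and has Fredholm Hessians at its critical points \cite{Ben,AbS}. We have
\[
\dd J_\theta=\dd E-2(a+\mu)\,\dd a+\mu^2\dd w .
\]
Along a sequence as in (H1), $\mu$ is bounded. So are $a=\mu w-\theta$ and $E=J_\theta+a^2+\mu^2w$, and hence $\|\dd a\|$ and $\|\dd w\|$. Passing to a subsequence, $-2(a+\mu)\to c_1$ and $\mu^2\to c_2$. Then $(z_j)$ is a Palais--Smale sequence of $E+c_1a+c_2w$, which proves (H1). Likewise, a critical point of $J_\theta$ is critical for one of these actions, and the two Hessians differ by a form of finite rank. This proves (H2).
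\end{proof}

\subsection{A minimax principle}

We need a variant of Sard's theorem, which follows from it by a familiar induction.

\begin{lem}\label{lem:sard}
Let $f,\theta,\xi$ be smooth functions on a finite dimensional second countable manifold $Y$, and let $Z$ be the set where the $1$-form $\eta=\dd f-\xi\,\dd\theta$ vanishes. Then $(\theta,\xi)(Z)$ has measure zero in $\R^2$.
\end{lem}
\begin{proof}
This is clear if $\dim Y\leq1$. In general, the points where $\dd\eta=\dd\theta\wedge\dd\xi$ vanishes are critical for the map $(\theta,\xi)$, so their image is null by Sard's theorem. At a point of $Z$ where $\dd\eta\neq0$, some coefficient of $\eta$ in a chart has non zero differential. Near that point $Z$ lies in a hypersurface, to which the inductive hypothesis applies. Countably many such hypersurfaces suffice.
\end{proof}

\begin{prop}\label{prop:minimax}
Let $\mathcal X$ be a separable complete Riemannian Hilbert manifold, and let $J:\mathcal X\times\R\to\R$ be smooth and satisfy \textup{(H1)} and \textup{(H2)}. Let $I$ be a non degenerate compact interval. Suppose that there are $b>0$, a set $B\subset\mathcal X$ and a continuous map $\alpha_0:D\to\mathcal X$, defined on a closed Euclidean ball, such that:
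\begin{itemize}
\item[(H3)] $J\geq2b$ on $B\times I$, $J\leq0$ on $\alpha_0(\partial D)\times I$, and every map homotopic to $\alpha_0$ relative to $\partial D$ meets $B$.
\end{itemize}
Let $c$ be the maximum of $J$ on $\alpha_0(D)\times I$. Then there are $R>0$ and a non empty open interval $I'\subset I$ such that, for \emph{every} $\theta\in I'$, $J_\theta$ has a critical point at which $b\leq J\leq c$ and $|\partial_\theta J|\leq R$.
\end{prop}

\begin{proof}
Let
\[
\Sigma=\big\{(z,\theta)\in\mathcal X\times I:\ \dd J_\theta(z)=0,\ b\leq J_\theta(z)\leq c\big\}.
\]
For $R\geq0$, let $P_R$ be the projection to $I$ of $\Sigma\cap\{|\partial_\theta J|\leq R\}$. These sets increase with $R$, and they are compact by (H1). Suppose that all of them are nowhere dense. By Baire's theorem there are $\theta_1<\theta_2$ in $I$ such that
\begin{equation}\label{eq:choice}
[\theta_1,\theta_2]\cap P_0=\emptyset,\qquad \theta_1,\theta_2\notin\bigcup_{R\geq0}P_R .
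\end{equation}
Call \emph{weight} a smooth function $r$ on $[\theta_1,\theta_2]$ that vanishes at the endpoints and is positive elsewhere. Write $\|r\|=\max r$.

\smallskip
\emph{Step 1. For every weight $r$ there are $(z,\theta)\in\Sigma$, with $\theta_1<\theta<\theta_2$, and a number $\tau$ such that}
\begin{equation}\label{eq:tangent}
J_\theta(z)=b+\tau r(\theta),\qquad \partial_\theta J_\theta(z)=\tau r'(\theta),\qquad \frac b{\|r\|}\leq\tau\leq\frac{c-b}{\|r\|}.
\end{equation}
Give $(\theta_1,\theta_2)$ the metric $\dd\theta^2/r^2$, which is complete. On $\mathcal X\times(\theta_1,\theta_2)$ consider $\Psi=(J-b)/r$. In the product metric,
\[
\|\dd\Psi\|^2=r^{-2}\|\dd J_\theta\|^2+(\partial_\theta J-\Psi r')^2 .
\]
Take a Palais--Smale sequence of $\Psi$ at a level $\tau$ in the range given in \eqref{eq:tangent}. Along it, $J=b+\Psi r$ and $\partial_\theta J$ are bounded, and $\|\dd J_\theta\|\to0$. By (H1), a subsequence converges in $\mathcal X\times[\theta_1,\theta_2]$ to a point $(z,\theta)$. This point is in $\Sigma$, since $b\leq b+\tau r(\theta)\leq c$. By \eqref{eq:choice}, $\theta$ is not an endpoint. So $\Psi$ satisfies the Palais--Smale condition at these levels.

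Choose $\bar\theta$ with $r(\bar\theta)=\|r\|$. Let $\tau=\inf_\alpha\max_D\Psi\circ\alpha$, where $\alpha:D\to\mathcal X\times(\theta_1,\theta_2)$ ranges over the maps homotopic to $(\alpha_0,\bar\theta)$ relative to $\partial D$. By (H3), $\tau$ is in the stated range, and $\Psi\circ\alpha<0$ on $\partial D$. The usual minimax principle \cite{Pal} makes $\tau$ a critical value of $\Psi$, and this gives \eqref{eq:tangent}.

\smallskip
\emph{Step 2. Choice of a generic weight.} On $\{J>b\}$ put $f=\log(J-b)$ and $\xi=\partial_\theta J/(J-b)$. The form $\dd f-\xi\,\dd\theta$ vanishes at the points of $\Sigma^+=\Sigma\cap\{J>b\}$. Near such a point, work in a chart and project the gradient of $J_\theta$ onto the range of the Hessian at that point. By (H2) and the implicit function theorem, the zeros of this projection form a smooth finite dimensional submanifold of $\mathcal X\times\R$, which locally contains $\Sigma^+$. Countably many of these submanifolds cover $\Sigma^+$. By Lemma~\ref{lem:sard}, the set $S=(\theta,\xi)(\Sigma^+)$ is null in $\R^2$.

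Let $r_0$ be the multiple of $e^{\lambda\theta}(\theta-\theta_1)(\theta_2-\theta)$ with $\|r_0\|=1$, and let $\rho=r_0'/r_0$. A change of $\lambda$ translates the graph of $\rho$ vertically. By Fubini's theorem we can fix $\lambda$ so that
\begin{equation}\label{eq:null}
\big\{\theta\in(\theta_1,\theta_2):(\theta,\rho(\theta))\in S\big\}\quad\text{has measure zero.}
\end{equation}

\smallskip
\emph{Step 3. A weight that violates Step 1.} Put $R=4c\max|r_0'|$ and
\[
\Sigma'=\big\{(z,\theta)\in\Sigma:\ \theta_1\leq\theta\leq\theta_2,\ |\partial_\theta J|\leq R,\ J-b\geq\tfrac14b\,r_0(\theta)\big\}.
\]
This set is compact. By \eqref{eq:choice} it lies over $(\theta_1,\theta_2)$, and so it is contained in $\Sigma^+$. Let $Z$ be the projection to $I$ of $\Sigma'\cap\{\xi=\rho(\theta)\}$. It is a compact subset of $P_R\cap(\theta_1,\theta_2)$, and it is null by \eqref{eq:null}.

Cover $Z$ by finitely many open intervals with disjoint closures in $(\theta_1,\theta_2)$, such that the integral of $|\rho|$ over their union is less than $\log2$. Since $P_R$ is nowhere dense, we may take their endpoints outside $P_R$. Since $P_R$ is closed, we can smooth the characteristic function of the union without changing it on $P_R$. We obtain $\chi\in C_c^\infty\big((\theta_1,\theta_2),[0,1]\big)$ with
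\[
\chi=1\ \text{on }Z,\qquad \chi\in\{0,1\}\ \text{on }P_R,\qquad \int\chi|\rho|\,\dd\theta\leq\log2 .
\]
The weight $r(\theta)=r_0(\theta)\exp\big(-\int_{\theta_1}^\theta\chi\rho\big)$ satisfies
\[
\tfrac12r_0\leq r\leq2r_0,\qquad r'/r=(1-\chi)\rho,\qquad |r'|\leq2|r_0'| .
\]
Let $(z,\theta)$ and $\tau$ be given by Step 1. Then $b/2\leq\tau\leq2c$, so \eqref{eq:tangent} shows that $(z,\theta)\in\Sigma'$ and that $\xi(z,\theta)=(1-\chi(\theta))\rho(\theta)$. In particular $\theta\in P_R$, and $\chi(\theta)$ is $0$ or $1$. If $\chi(\theta)=1$, then $\partial_\theta J=0$ at $(z,\theta)$, so $\theta\in P_0$, contrary to \eqref{eq:choice}. If $\chi(\theta)=0$, then $\xi(z,\theta)=\rho(\theta)$, so $\theta\in Z$ and $\chi(\theta)=1$. Both cases are impossible.
\end{proof}

\subsection{Proof of Theorem}

\begin{proof}[Proof of the first assertion]
If $\max g(K,K)=0$, then $K$ has no zeros by Lemma~\ref{lem:zero}. So one of the two additional conditions of \cite{FJP} always holds, and we conclude as in that paper. For a close approximation $X$ of $K$ given by (F1), the minimum of $g(X,X)$ is negative and $X$ does not vanish at the maximum points. By (F2), the orbits through a minimum and a maximum point are non self-intersecting periodic geodesics. They are distinct unless $g(X,X)$ is constant, in which case every orbit is a geodesic.
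\end{proof}

\begin{proof}[Proof of \textup{(a)}]
We first verify (H3). A loop $z$ with small energy lies in a chart. Subtracting from $\omega$ the constant form $\omega_{z(0)}$, we see that $|a(z)|\leq C_1E(z)$, with $C_1$ independent of $z$. For $\delta>0$ set
\[
B=\{E=\delta^2\},\qquad I=[\delta^2/2,\delta^2],\qquad b=\delta^2/4 .
\]
On $B\times I$ we have $J=\delta^2+O(\delta^4)$, which is at least $2b$ if $\delta$ is small. On constant loops $J\leq0$.

Suppose that $\Mt$ is not contractible. Then $\pi_{k+1}(M,p)\neq0$ for some $k\geq1$. Represent a non zero class by a map $\alpha_0$ from the $k$-ball $D$ to the space $\Omega\subset\Lambda$ of loops based at $p$, sending $\partial D$ to the constant loop. The evaluation $\mathrm{ev}(z)=z(0)$ is a fibration $\Lambda\to M$ with a section. Hence $\pi_k(\Omega)\to\pi_k(\Lambda)$ is injective, and $\alpha_0$ is non trivial in $\pi_k(\Lambda)$. Let $\alpha$ be homotopic to $\alpha_0$ relative to $\partial D$, and assume that it misses $B$. Since $D$ is connected, $E\circ\alpha<\delta^2$. If $\delta$ is less than the injectivity radius of $\gR$, contracting each loop to its base point deforms $\alpha$ to the family of constant loops $\mathrm{ev}\circ\alpha$. This family is homotopic to the constant map $\mathrm{ev}\circ\alpha_0$. Both homotopies are relative to $\partial D$, so we have a contradiction, and (H3) holds.

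Suppose instead that strong causality fails at $p\in\Mt$. Then, for some $d>0$, there are future directed causal curves of $\gR$-length at least $d$ with both endpoints arbitrarily close to $p$. Take $\delta$ so small that also $\delta+\delta^2/2<d/C_0$, and let $\theta_0=\delta^2/2$. The set $I^+(\varphi_{-\theta_0/2}\,p)\cap I^-(\varphi_{\theta_0/2}\,p)$ is a neighbourhood of $p$. So one of these curves extends to a future directed causal curve from $\varphi_{-\theta_0/2}\,p$ to $\varphi_{\theta_0/2}\,p$. Parametrize it on $[0,1]$ with $g(\dot\gamma,K)$ constant, project it to $M$, and extend it to a $\theta_0$-curve $\gamma$. Lemma~\ref{lem:principle}(ii) gives a loop $z$ with $J_{\theta_0}(z)\leq0$. It is contractible because it lifts to a loop in $\Mt$. By \eqref{eq:causal},
\[
a(z)=\int_0^1\omega(\dot\gamma)\,\dd t-\theta_0\geq d/C_0-\theta_0>\delta .
\]
Hence $E(z)\geq a(z)^2>\delta^2$, and $J_\theta(z)\leq J_{\theta_0}(z)\leq0$ for all $\theta\in I$. So (H3) holds for any path $\alpha_0$ from a constant loop to $z$.

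In both cases we can apply Proposition~\ref{prop:minimax} and Lemma~\ref{lem:principle}(i). For every $\theta$ in an open interval $I'$ we obtain a $\theta$-curve $\gamma_\theta$ that is a geodesic, with
\[
b\leq g(\dot\gamma_\theta,\dot\gamma_\theta)\leq c,\qquad |g(\dot\gamma_\theta,K)|\leq R/2 .
\]
If $\theta$ is a fraction with denominator $q$, then $\gamma_\theta$ is a periodic spacelike geodesic of length at most $q\sqrt c$.

It remains to count. Let $\sigma$ be the unit speed reparametrization of some $\gamma_\theta$, and consider the group
\[
G_\sigma=\big\{(\ell,s)\in\R^2:\ \sigma(t+\ell)=\varphi_s(\sigma(t))\text{ for all }t\big\}.
\]
The vector $\dot\sigma(0)$ belongs to a fixed compact set of unit spacelike vectors, each linearly independent from $K$. In a chart we have
\[
\varphi_{-s}(\sigma(\ell))-\sigma(0)=\ell\,\dot\sigma(0)-sK_{\sigma(0)}+O(\ell^2+s^2),
\]
uniformly on that set. So the non zero elements of $G_\sigma$ stay at a distance from the origin that is independent of $\theta$. Consequently $G_\sigma$ has at most $N_0$ elements in $[-\sqrt c,\sqrt c\,]\times I'$, with $N_0$ independent of $\theta$. Equivalent geodesics have the same group, up to the sign of $\ell$. Thus an equivalence class contains $\gamma_\theta$ for at most $N_0$ values of $\theta$. The number of reduced fractions in $I'$ with denominator at most $Q$ is asymptotic to $3|I'|Q^2/\pi^2$. Taking $Q=L/\sqrt c$ gives the claim.
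\end{proof}

\begin{proof}[Proof of \textup{(b)}]
For $k\in\Z$, let $\Lambda_k$ be the component of $\Lambda$ containing the loops $t\mapsto\varphi_{kt}(p)$. A loop $z$ is in $\Lambda_k$ exactly when $t\mapsto\varphi_{-kt}(z(t))$ is contractible, that is, when a lift of $z$ starting at $p\in\Mt$ ends at $\varphi_k(p)$. These components are pairwise distinct, since $\Mt$ has no closed timelike curves.

\smallskip
\emph{Step 1. On $\Lambda_k$, the functional $J_0$ is bounded below and satisfies the Palais--Smale condition at negative levels.} Let $z\in\Lambda_k$ be smooth, with $J_0(z)<0$. By the Cauchy--Schwarz inequality and \eqref{eq:Q},
\[
\mathcal L(z)^2\leq w\,(E-a^2)<a^2 .
\]
Lemma~\ref{lem:principle}(iii) gives a closed timelike curve $\gamma\in\Lambda_k$ with $a(\gamma)=a(z)$. It has a lift joining $p$ to $\varphi_k(p)$, with $p$ in a fixed compact set. Global hyperbolicity bounds the $\gR$-length of this lift, and hence $|a(z)|$. By density, $a$ is bounded on $\Lambda_k\cap\{J_0<0\}$. On this set $\mu=a/w$ is therefore bounded, and $J_0\geq-a^2/w$ is bounded below. The claim follows from (H1).

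\smallskip
Assume from now on that there are only finitely many classes of periodic timelike geodesics.

\smallskip
\emph{Step 2. The set}
\[
V=\big\{J_0(z)/k^2:\ k\geq1,\ z\in\Lambda_k,\ \dd J_0(z)=0,\ J_0(z)<0\big\}
\]
\emph{is finite and non empty.} It is non empty by Step 1, since $J_0$ is negative on the loops $t\mapsto\varphi_{kt}(p)$. Represent each class by a geodesic $\sigma_i$ of minimal period $1$. Let $z\in\Lambda_k$ be critical, with $J_0(z)<0$. Up to the flow and a shift of the parameter, the geodesic of Lemma~\ref{lem:principle}(i) is an iterate $\sigma_i^j(t)=\sigma_i(jt)$, $j\in\Z\setminus\{0\}$. Thus $\sigma_i^j\in\Lambda_k$ and $J_0(z)=j^2g(\dot\sigma_i,\dot\sigma_i)$. If also $\sigma_i^{j'}\in\Lambda_{k'}$, then $\sigma_i^{jj'}\in\Lambda_{kj'}\cap\Lambda_{k'j}$, so $j/k=j'/k'$. Each class therefore contributes at most one number to $V$.

Let $v_1=\min V$, attained by a critical point $z_*\in\Lambda_{k_0}$. Choose $v_2\in(v_1,0)$ with $V\cap(v_1,v_2]=\emptyset$, and put $U_k=\Lambda_k\cap\{J_0<k^2v_2\}$.

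\smallskip
\emph{Step 3. If $k\geq1$ and $\zeta:M\to U_k$ is continuous, then $\mathrm{ev}\circ\zeta$ is not homotopic to the identity.} By Step 1 and the choice of $v_2$, the critical points in $U_k$ are exactly the minimizers of $J_0$ on $\Lambda_k$. They form a compact set $\mathcal K$, and the negative gradient flow carries $\zeta(M)$ into any given neighbourhood of $\mathcal K$.

The set $\mathrm{ev}(\mathcal K)$ lies in the union of the periodic timelike geodesics, which is the union of the images of the finitely many maps $(s,t)\mapsto\varphi_s(\sigma_i(t))$. So $\mathrm{ev}(\mathcal K)\neq M$ if $n\geq3$. If $n=2$, the identity $\dd\omega(K,\cdot)=0$ gives $\dd\omega=0$, and then $a\equiv k$ on $\Lambda_k$. By \eqref{eq:Q}, the minimum of $J_0$ is $-k^2\max\beta$, and every minimizer runs along an orbit of $K$. Only finitely many orbits are geodesics, so again $\mathrm{ev}(\mathcal K)\neq M$.

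Thus $\mathrm{ev}\circ\zeta$ is homotopic to a map that misses a point, and its degree modulo $2$ is zero.

\smallskip
\emph{Step 4. A map that violates Step 3.} Fix $p_0\in M$ and an integer $m>n$. By general position, the $(n-1)$-skeleton of a smooth triangulation of $M$ has $m$ isotopic copies of which no $n+1$ have a common point. Choose open neighbourhoods $W_1,\ldots,W_m$ of these copies with the same property. Each $M\setminus W_i$ is contained in the interior of a finite union of disjoint closed balls. So there is a smooth map $f_i:M\to M$, homotopic to the identity and equal to $p_0$ outside $W_i$.

For $i=1,\ldots,m$ in turn, follow a homotopy from the identity to $f_i$, rest at $f_i$ for a time $1/(m+1)$, and return by the same homotopy. Done in total time $1$, this gives a smooth map $\Phi:M\times\Sone\to M$, homotopic to the projection, with $\Phi(\cdot,0)=\mathrm{id}$. For every $p$, we have $\Phi(p,t)=p_0$ except on a set of times of measure at most $\varepsilon=(n+1)/(m+1)$.

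By the homotopy extension property, there is a smooth map $G:M\times\Sone\to M$ that is homotopic to $(p,s)\mapsto\varphi_{k_0s}(p)$ and has $G(p_0,\cdot)=z_*$. We fix it independently of $m$ and write $G_p=G(p,\cdot)$. For $N\geq1$ define $\zeta:M\to\Lambda_{Nk_0}$ by
\[
\zeta(p)(t)=G\big(\Phi(p,t),Nt\big).
\]
The velocity of this loop is $N\,\partial_sG(\Phi(p,t),Nt)+O(1)$. Averaging over the fast variable, we find that
\[
\Big(\frac E{N^2},\frac aN,w\Big)\big(\zeta(p)\big)\longrightarrow\int_0^1(E,a,w)\big(G_{\Phi(p,t)}\big)\,\dd t\qquad(N\to\infty),
\]
uniformly in $p$. The limit differs from $(E,a,w)(z_*)$ by at most $C\varepsilon$, where $C$ depends only on $G$. Now $J_0=E-a^2-a^2/w$, and $J_0(z_*)=k_0^2v_1<k_0^2v_2$. Taking first $m$ and then $N$ large, we get $\zeta(M)\subset U_{Nk_0}$. But $\mathrm{ev}\circ\zeta=G(\cdot,0)$ is homotopic to the identity, which contradicts Step 3.
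\end{proof}

\begin{proof}[Proof of \textup{(c)}]
Suppose that there are finitely many non self-intersecting periodic timelike geodesics, and let $\Gamma\neq\emptyset$ be their union. A Killing flow permutes them, and so it preserves each of them. Hence every Killing field is tangent to each of them.

Let $\mathcal T$ be the set of everywhere timelike Killing fields. It is a non empty open subset of the space $\mathrm{Kill}(M,g)$ of all Killing fields. By (F2), the equality $\max_Mg(X,X)=\max_\Gamma g(X,X)$ holds when $X\in\mathcal T$ has periodic flow. By (F1) and continuity, it holds on the closure $\overline{\mathcal T}$. A non zero $X\in\overline{\mathcal T}$ has no zeros by Lemma~\ref{lem:zero}, so it is timelike along $\Gamma$, and then $X\in\mathcal T$.

Thus $\mathcal T$ is open and closed in $\mathrm{Kill}(M,g)\setminus\{0\}$, which is connected because $\dim\mathrm{Kill}(M,g)\geq2$. So every non zero Killing field is timelike everywhere. However, the values of the Killing fields at a point of $\Gamma$ lie on a line, and so some non zero Killing field vanishes there. This is a contradiction.
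\end{proof}

\section{On the hypotheses of the Theorem}\label{sec:scope}

\subsection{Opening and closing the light cones}

The universal covering of a compact static spacetime is globally hyperbolic, as is known from \cite{San}. Indeed, the form $\omega$ built from the irrotational Killing field is closed. Its integral along a curve in $\Mt$ depends only on the endpoints, and \eqref{eq:causal} bounds the lengths of causal curves. So (b) gives:

\begin{cor}
Every compact static spacetime has infinitely many inequivalent periodic timelike geodesics.\qed
\end{cor}

For a general stationary metric $g$, consider the metrics $g_\lambda=h-\lambda^2\beta\,\omega\otimes\omega$, $\lambda>0$. We have $g_1=g$, the light cones widen as $\lambda$ grows, and $K$ is a timelike Killing field of each $g_\lambda$.

\begin{cor}\label{cor:generic}
For all $\lambda>0$ with at most one exception, every stationary metric sufficiently $C^0$-close to $g_\lambda$ has infinitely many inequivalent periodic geodesics. In particular, this property holds on a $C^0$-open and $C^\infty$-dense subset of the stationary metrics on $M$.
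\end{cor}
\begin{proof}
Let $\lambda_*\in[0,\infty]$ be the infimum of the $\lambda$ for which $g_\lambda$ has a contractible closed timelike curve. If $\lambda>\lambda_*$, then $g_\lambda$ and all nearby metrics have such a curve, and (a) applies.

If $\lambda<\lambda_*$, choose $\lambda<\lambda_1<\lambda_2<\lambda_*$. Lemma~\ref{lem:principle}(iii), applied to $g_{\lambda_2}$, shows that $|a(z)|\leq\mathcal L(z)/\lambda_2$ for all piecewise smooth contractible loops. Let $\gamma$ be a future directed $g_{\lambda_1}$-causal curve in $\Mt$ with endpoints in a given compact set. Closing it with a path of bounded length, we get
\[
\int_\gamma\omega\leq\frac{\mathcal L(\gamma)}{\lambda_2}+C\leq\frac{\lambda_1}{\lambda_2}\int_\gamma\omega+C .
\]
This bounds $\int_\gamma\omega$, and hence the $\gR$-length of $\gamma$. The causal curves of a metric close to $g_\lambda$ are $g_{\lambda_1}$-causal. So the lift of such a metric to $\Mt$ is globally hyperbolic, and (b) applies.
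\end{proof}

\subsection{Some examples}

The first example is a torus of a classical type (compare \cite{Gal,Suh}). It shows that the number two in the first assertion is optimal.

\begin{example}
On $\R^2/(2\pi\Z)^2$ let $g=\cos x\,(\dd x^2-\dd y^2)+2\sin x\,\dd x\,\dd y$. The Killing field $\partial_y$ is timelike where $\cos x>0$. A geodesic with $g(\dot\gamma,\dot\gamma)=e$ and $g(\dot\gamma,\partial_y)=C$ satisfies
\[
C=\dot x\sin x-\dot y\cos x,\qquad \dot x^2=C^2+e\cos x,\qquad \ddot x=-\tfrac e2\sin x .
\]
A periodic geodesic does not meet the lines $\cos x=0$. Indeed, on these lines $\dot x=C\sin x$. If $C\neq0$, consecutive lines can only be crossed in opposite directions, so a lift to $\R^2$ meets their union at most once. If $C=0$, a geodesic that meets one of the lines has $e=0$ and runs along it with $\ddot y=\dot y^2/2$, so it is not periodic.

A periodic geodesic therefore stays in a strip $|x-m\pi|<\pi/2$, $m\in\Z$. At an extremum of $x$ we have $e\cos x=-C^2$. Here $e\neq0$, since otherwise the geodesic would be constant. Hence $\ddot x=\frac{|e|}2\sin(x-m\pi)$, and the maximum principle gives $x\equiv m\pi$. So the torus has exactly two periodic geodesics, $x=0$ and $x=\pi$. Its time-orientable double covering has exactly four.
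\end{example}

The second example shows that (a) fails if its hypothesis on $\Mt$ is dropped. Allout and Chaib \cite[\S1.2.4]{AC} point out that they know no compact Lorentzian manifold whose closed geodesics are all timelike; here is one.

\begin{example}\label{ex:ads}
Let $\langle\cdot,\cdot\rangle$ be a Hermitian form of signature $(2,1)$ on $\C^3$. With the metric $\mathrm{Re}\langle\cdot,\cdot\rangle$, the quadric $\mathcal Q=\{\langle x,x\rangle=-1\}=\mathrm{SU}(2,1)/\mathrm{SU}(2)$ is the anti-de Sitter space of dimension $5$. The timelike Killing field $K_x=ix$ is invariant under $\mathrm{SU}(2,1)$.

There are torsion free cocompact lattices $\Delta\subset\mathrm{SU}(2,1)$ contained in a subring of $\mathrm{Mat}_3(\C)$ that is a division algebra. They come from the arithmetic lattices of the second type, see \cite[\S2.2]{Sto}. Then $M=\Delta\backslash\mathcal Q$ is a compact stationary manifold. If $A\in\Delta$ and $A\neq1$, then $A-1$ is invertible, so $1$ is not an eigenvalue of $A$. (A closely related property of these lattices is \cite[Proposition 3.1]{DMPV}.)

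A periodic geodesic of $M$ lifts to a geodesic $\sigma$ of $\mathcal Q$ with $A\sigma(t)=\sigma(t+\ell)$, for some $A\in\Delta$ and $\ell>0$. If it is spacelike, we may write $\sigma(t)=x\cosh t+v\sinh t$, and then $A(x\pm v)=e^{\pm\ell}(x\pm v)$. As $\det A=1$, the third eigenvalue of $A$ is $1$. If it is lightlike, then $\sigma(t)=x+tv$ and $Av=v$. In both cases $A=1$, which is absurd because $\sigma$ is injective.

So $M$ has no periodic spacelike or lightlike geodesic, while its timelike geodesics $x\cos t+v\sin t$ are all periodic.
\end{example}

\section{Final remarks}\label{sec:final}

Proposition~\ref{prop:minimax} can be applied to every subinterval of $I$. Under its hypotheses, critical points with values in $[b,c]$ therefore exist for an open dense set of parameters. No monotonicity in $\theta$ is required. In exchange, the proof uses the smoothness of $J$ and the Fredholm property, through Lemma~\ref{lem:sard}.

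Three questions are not answered here. The first is whether there are always infinitely many periodic geodesics in the remaining case, in which $\Mt$ is contractible, strongly causal and not globally hyperbolic. By (c), a metric with only finitely many geometrically distinct ones would have a one-dimensional isometry group. By Corollary~\ref{cor:generic}, it would be the only such metric in its family $g_\lambda$. The second question is whether the conclusion of (b) holds without a causality assumption. The third is whether the geodesics in (a) and (b) can be chosen without self-intersections.

\end{document}
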